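# A short proof of the local ergodic theorem for symplectic maps with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local ergodic theorem of Del Magno and Markarian. We show directly that a mollified invariant function has gradient tending to zero in $L^1$. This replaces the coverings by rectangles, Sinai's theorem on connecting rectangles, and the combinatorial argument that follows it. The proof needs fewer hypotheses: regularity of the iterated singularity sets can be dropped, and the expansion threshold $3$ can be lowered to $1$.

## 1. Introduction

A local ergodic theorem gives conditions under which a point has a neighborhood contained, mod 0, in one ergodic component.

**Previous results.** For hyperbolic maps with singularities, the method is due to Sinai [S]. It was developed by Sinai and Chernov [SC], by Krámli, Simányi and Szász [KSS], and by Chernov [C]. Liverani and Wojtkowski [LW] simplified it and proved a general theorem for symplectic maps with a globally continuous invariant cone field. Del Magno and Markarian [DM] extended this to cone fields defined only on an open subset, with a Bernoulli component in the conclusion.

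The simplest proof of the latter theorem known to me is the original one, which has recently been adapted by Fan and Hasselblatt [FH]. It consists of [LW, §§8–12] and a new version of the "tail bound" of [LW, §13]. These six sections fill about 24 pages of the preprint of [LW]. One covers a neighborhood by overlapping rectangles of size $\delta$ and defines their stable and unstable cores. One then proves that the rectangles whose cores contain too few connecting leaves have total measure $o(\delta)$. Finally, one finds a large connected cluster among the remaining rectangles.

**What is new.** Our proof has two steps.

1. Outside a set of measure $\varepsilon r$, the only obstacle to an unstable manifold of size $r$ is one compact subset of a smooth hypersurface, which we call a *wall* (Proposition 4).
2. On a $\delta$-ball that is not close to both the stable and the unstable wall, the mean oscillation of an invariant function is bounded by the local density of the exceptional set (Lemma 6). Integrating this bound shows that the function has zero gradient.

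In step 1, the Sinai–Chernov Ansatz itself supplies the wall. Near almost every singular point, each iterate is either early enough to be smooth or late enough to expand strongly. So we never study the full singularity set of an iterate, or its self-intersections. Step 2 uses no rectangles, cores, coverings or combinatorics.

The resulting theorem is stronger in two ways.

- The regularity hypothesis L1 of [DM], which is also assumed in [LW], is unnecessary. Such regularity is a known difficulty for multidimensional billiards, where it has been approached by methods specific to billiards [BCST, Si, Ba]. We still assume that the singularities of the map itself are regular.
- The condition $\sigma>3$ of [LW, DM] can be replaced by $\sigma>1$.

**What is borrowed.** Lemmas 1–3 are short versions of facts in [LW, §§8–9] and [DM]. In Proposition 4, pulling a short leaf back to the singularity and summing over the number of returns is the mechanism of the tail bound in [SC, LW, DM]. Lemma 5 is Hopf's argument. The last step is in the spirit of the criteria for constancy in [Br]. All of these are proved below. We quote only the general facts (F1)–(F4) of §2.2, on which [DM] also relies.

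## 2. Statement

### 2.1. Setting

The setting is that of [DM]. Let $M$ be a compact $C^2$ Riemannian manifold of dimension $2d$, possibly with boundary and corners. Let $\omega$ be a symplectic form, which may degenerate on $\partial M$. Its volume $\mu$ is equivalent to the Riemannian volume and is bounded by a multiple of it. We write $X(t)$ for the $t$-neighborhood of a set $X$.

A set is *regular* if it is a finite union of *components* with the following properties. Each component is a compact subset of a $C^2$ hypersurface and is the closure of its interior there. Distinct components meet only in their boundaries. These boundaries are finite unions of compact subsets of submanifolds of codimension two.

Let $\partial M$, $S^+$ and $S^-$ be regular, with $S^\pm\cap\partial M\subset\partial S^\pm$. Let
$$F:M\setminus(\partial M\cup S^+)\to M\setminus(\partial M\cup S^-)$$
be a $C^2$ diffeomorphism preserving $\omega$. We assume the Katok–Strelcyn conditions: $\log^+\|DF^{\pm1}\|\in L^1(\mu)$, and $\|D^2F\|$ is at most a constant times a negative power of the distance to $\partial M\cup S^+\cup S^-$.

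Let $R_n^\pm$ be the closed null set on which $F^{\pm n}$ is undefined. Images of sets are always taken where the map is defined. Let $S^\pm_\circ$ be the union of the interiors of the components of $S^\pm$. It is an embedded hypersurface, relatively open and of full area in $S^\pm$. For compact $X\subset S^\pm$,
$$\limsup_{t\to0}\ \mu(X(t))/t\le C\operatorname{area}(X).\tag{1}$$
To see this, flatten the hypersurfaces in finitely many charts. There $X(t)$ lies in the product of an interval of length $Ct$ with the $Ct$-neighborhood of $X$ in the hyperplane, whose area tends to that of $X$.

A *cone field* on an open set is given by a splitting of each tangent space into two Lagrangian subspaces. We denote it by its quadratic form $Q(v)=\omega(v_1,v_2)$, where $v=v_1+v_2$ is the splitting. Its cones are $\{Q\ge0\}$. Two cone fields are *jointly invariant* if $D_zF^n$ maps cone into cone whenever $n>0$, $z$ lies in the domain of either field, and $F^nz$ lies in the domain of the other. A field is *invariant* if it is jointly invariant with itself.

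A point $x\notin\partial M$ is *weakly sufficient* if there exist

- an integer $l$ such that $F^l$ is a local diffeomorphism at $x$,
- an open set $U\ni F^lx$ and an integer $N>0$ with $U\cap R_N^-=\emptyset$,
- a continuous invariant cone field $Q$ on $U\cup F^{-N}U$,

such that
$$\sigma(y):=\inf_{v\in T_yM,\ Q(v)>0}\sqrt{Q(DF^Nv)/Q(v)}>1\qquad\text{for all }y\in F^{-N}U.$$
It is *sufficient* if this holds with $3$ in place of $1$. We fix a weakly sufficient point and its data $(l,N,U,Q)$.

### 2.2. Background

**(F1) Monotonicity** [LW, Theorem 4.4]. If a linear symplectic map $\Phi$ sends a cone $\{Q_1\ge0\}$ into a cone $\{Q_2\ge0\}$, then $Q_2\circ\Phi\ge Q_1$ on all vectors. If it sends the nonzero vectors of the first cone into $\{Q_2>0\}$, then $Q_2\circ\Phi-Q_1$ is positive definite.

It follows that
$$\Delta:=Q\circ DF^N-Q\ \text{ is positive definite over }F^{-N}U.\tag{2}$$
Indeed, $\Delta$ and $\Delta-(\sigma^2-1)Q$ are both nonnegative. If $Q(v)\ge0\ge Q(DF^Nv)$, then both vanish at $v$, and hence so do their differentials. Since $Q$ is nondegenerate, $v=0$. So the strict case of (F1) applies.

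**(F2) Invariant manifolds** [W], [KS, Part I]. By (2), the Lyapunov exponents are nonzero almost everywhere on $\bigcup_{n\in\mathbb Z}F^nU$. This set has an invariant subset $\Lambda$ of full measure carrying a measurable family of embedded open $d$-discs $V^u_y\ni y$, the local unstable manifolds. All backward iterates are defined on them, and $F^{-1}V^u_y\subset V^u_{F^{-1}y}$. For $z\in V^u_y$ and $v\in T_zV^u_y$,
$$\operatorname{dist}(F^{-n}y,F^{-n}z)\to0,\qquad\|DF^{-n}v\|\to0\qquad(n\to\infty).$$

The increasing union $\bigcup_{n\ge0}F^nV^u_{F^{-n}y}$ is an immersed manifold in which each term is open. Let $W^u_y$ be its component through $y$, with the manifold topology. It inherits the invariance and contraction properties above. The stable manifolds $V^s_y$ and $W^s_y$ are defined by reversing time.

**(F3) Absolute continuity** [KS, Part II]. Holonomies along local unstable manifolds between transversals preserve null sets. We use this in the two standard forms given by Fubini's theorem:

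- **(a)** A $\mu$-null set meets $V^u_y$ in a null subset of $V^u_y$, for almost every $y$.
- **(b)** If $Z$ is a null subset of a $d$-dimensional submanifold $D$, then for almost every $y$ the disc $V^u_y$ has no transverse intersection with $D$ at a point of $Z$.

The same statements hold for $V^s$. They pass to $W^u$ and $W^s$ by applying them to the countably many iterates of the sets involved.

**(F4) Bernoulli components** [KS, Part II, Theorem 13.1], [CH], [OW]. An ergodic component of positive measure with nonzero exponents is a disjoint union of finitely many sets $E_1,\dots,E_m$. They are permuted cyclically by $F$, and $F^m$ is Bernoulli on each. These sets are the *Bernoulli components*.

### 2.3. The theorem

The *characteristic line* of a hypersurface at a point is the $\omega$-orthogonal complement of its tangent space.

A point $s\notin\partial M$ is *u-essential* if, for every $\alpha>0$, there exist an open set $U_s\ni s$, an integer $n_s>0$ with $U_s\cap R^+_{n_s}=\emptyset$, and a continuous invariant cone field $Q_s$ on $U_s\cup F^{n_s}U_s$ such that
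$$Q_s(DF^{n_s}v)\ge\alpha^2\|v\|^2\qquad\text{for all $v$ over $U_s$ with }Q_s(v)\ge0.$$
To define *s-essential* points, replace $F,R^+,Q_s$ by $F^{-1},R^-,-Q_s$.

The hypotheses of [DM] are the following.

- **L1 (Regularity).** All the sets $R_k^\pm$ are regular.
- **L2 (Alignment).** For every $k>0$, we have $Q\ge0$ on the characteristic lines of the components of $R_k^-$ at points of $F^{-N}U$, and $Q\le0$ on those of the components of $R_k^+$ at points of $U$.
- **L3 (Ansatz).** With respect to area, almost every point of $S^-$ is u-essential and almost every point of $S^+$ is s-essential. The associated fields $Q_s$ are jointly invariant with $Q$.
- **L4 (Contraction).** There are $\beta,\xi>0$ such that $\|DF^{-k}|_{T_zW^u_y}\|\le\beta$ whenever $y\in\Lambda\cap U$, $z\in W^u_y$, $k>0$ and $F^{-k}z\in S^-(\xi)$. The same holds with $F^k,W^s,S^+$ in place of $F^{-k},W^u,S^-$.

Without L1, alignment takes the following form.

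- **L2°.** For every $m\ge0$, we have $Q\ge0$ on the characteristic lines of $F^mS^-_\circ$ at points of $F^{-N}U$, and $Q\le0$ on those of $F^{-m}S^+_\circ$ at points of $U$.

**Theorem.** *Let $x$ be weakly sufficient, and assume L2°, L3 and L4. Then a neighborhood of $x$ is contained, mod 0, in one Bernoulli component of $F$.*

**Corollary** (the main theorem of [DM]). *The same conclusion holds if $x$ is sufficient and L1–L4 hold.*

*Proof of the corollary.* We check L2°. The hypersurface $F^mS^-_\circ$ is covered by the finitely many closed components of $R^-_{m+1}$. Hence a dense set of its points have a relative neighborhood inside one component. At those points the tangent spaces agree, so L2 applies. Continuity gives the inequality at the remaining points of $F^mS^-_\circ\cap F^{-N}U$. The argument for $S^+$ is the same. ∎

## 3. A chart

Over $U$ put $Q^+=Q$ and $Q^-=Q\circ DF^{-N}$. By (2), $Q^+-Q^-$ is positive definite. If $v$ and $DF^nv$ are both based in $U$, then (F1) gives
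$$Q^\pm(DF^nv)\ge Q^\pm(v)\quad(n\ge0),\qquad Q^-(DF^nv)\ge Q^+(v)\quad(n\ge N).\tag{3}$$

A point of $F^mS^-$ has exactly $m$ backward iterates. So *the sets $F^mS^-$, $m\ge0$, are pairwise disjoint*, and they meet $U$ only when $m\ge N$. Symplectic maps preserve characteristic lines. Therefore L2° implies that, at points of $U$,
$$\begin{aligned}&Q^-\ge0\text{ on the characteristic lines of }F^mS^-_\circ,\\&Q^+\le0\text{ on the characteristic lines of }F^{-m}S^+_\circ.\end{aligned}\tag{4}$$

On the tangent space at $F^lx$, choose linear symplectic coordinates $(X,Y)\in\mathbb R^d\times\mathbb R^d$ with $Q^+=X\cdot Y$. Since $Q^+>0$ on the nonzero vectors of $\{Q^-\ge0\}$, there is $\kappa\in(0,1)$ such that $|Y-X|\le\kappa^2|X+Y|$ on that cone.

Put $a=\kappa(X+Y)$ and $b=Y-X$. Then $|b|\le\kappa|a|$ on $\{Q^-\ge0\}$, and $|a|\le\kappa|b|$ on $\{Q^+\le0\}$. The form $\omega$ is a multiple of $\sum da_i\wedge db_i$. So the hyperplane with characteristic vector $(a,b)$ is the kernel of the covector $(-b,a)$.

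Extend $(a,b)$ to a chart centered at $F^lx$, and fix $\rho\in(\kappa,1)$. By continuity, the following holds for all vectors $v$ based near the center, with $\nu=\omega(v,\cdot)$:
$$\begin{aligned}Q^-(v)\ge0&\ \Longrightarrow\ |v_b|\le\rho|v_a|\ \text{ and }\ |\nu_a|\le\rho|\nu_b|,\\Q^+(v)\le0&\ \Longrightarrow\ |v_a|\le\rho|v_b|\ \text{ and }\ |\nu_b|\le\rho|\nu_a|.\end{aligned}\tag{5}$$

In the chart we use the norm $|(a,b)|=\max(|a|,|b|)$, with Euclidean norms on the factors. Let $B(p,t)$ be its closed balls, and put $B_t=B(0,t)$. After dilating the coordinates, we may assume that $B_3\subset U$ and that (5) holds on $B_3$. On $B_3$, this norm is comparable to the Riemannian norm, and Lebesgue measure $\operatorname{vol}$ is comparable to $\mu$. Constants denoted by $C$ depend only on the system and the chart.

Time reversal exchanges $F$ with $F^{-1}$, $Q^\pm$ with $-Q^\mp$, and $a$ with $b$. It preserves (3)–(5), L3 and L4. So each statement below has a time-reversed version with the same proof.

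## 4. Long leaves away from a wall

Let $G$ be the set of $y\in\Lambda$ for which there is $\eta>0$ such that, for infinitely many $n>0$,
$$F^{-n}y\in B_2\quad\text{and}\quad\operatorname{dist}(F^{-n}y,\overline V\setminus V)>\eta,\qquad\text{where }V=V^u_{F^{-n}y}.\tag{6}$$
The set $G$ is invariant. By Poincaré recurrence, it contains almost every point of $B_2$. An *unstable vector* is a vector tangent to some $W^u_y$ with $y\in G$.

**Lemma 1.** *If $\widetilde Q$ is jointly invariant with $Q$, then $\widetilde Q(v)\ge0$ for every unstable vector $v$ based in the domain of $\widetilde Q$.*

*Proof.* By (F2) and (6), there is a sequence $n\to\infty$ along which $DF^{-n}v$ is based in $B_3$ and tends to zero. By (F1), $\widetilde Q(v)\ge Q(DF^{-n}v)\to0$. ∎

For an unstable vector $v$ over $B_3$, apply the lemma to $DF^{-N}v$ with $\widetilde Q=Q$. This gives $Q^-(v)\ge0$. By (5) and the positive definiteness of $Q^+-Q^-$, there is a constant $\theta\in(0,1)$ such that all these vectors satisfy
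$$|v_b|\le\rho|v_a|,\qquad C^{-1}|v|^2\le Q^+(v)\le C|v|^2,\qquad Q^-(v)\le\theta Q^+(v).\tag{7}$$

Let $y\in G\cap B_2$. A *u-curve from $y$* is a $C^1$ curve $\gamma:[0,1)\to W^u_y$ that starts at $y$, lies in $B_3$, and has finite length $|\gamma|$ in the chart. Its *end* is its limit in $M$ as the parameter tends to $1$.

We will use the following observation three times.

> **Exit principle.** Let $\tilde\gamma$ be a curve with the same parameter as $\gamma$, starting or ending at $e$. Suppose that its speed is at most $c|\dot\gamma|$ whenever it is within distance $\eta$ of $e$. If $c|\gamma|<\eta$, then $\tilde\gamma$ stays within that distance and has length at most $c|\gamma|$.

Otherwise, the arc from $e$ to the first point at distance $\eta$ would have length less than $\eta$.

**Lemma 2.** *There are $r_0,\lambda\in(0,1)$ with the following property. Let $\gamma$ be a u-curve from $y$ with $|\gamma|\le r_0$. Let $0=n_0<n_1<\cdots$ be the times $n$ at which $F^{-n}y\in B_2$. Then $F^{-n_k}\gamma$ lies in $B_3$, and $|F^{-n_k}\gamma|\le C\lambda^k|\gamma|$.*

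*Proof.* Put $v_k=DF^{-n_k}\dot\gamma$. By (3) and (7), $|v_k|\le C|v_0|$ whenever $v_k$ is based in $B_3$. If $r_0$ is small, the exit principle therefore keeps every $F^{-n_k}\gamma$ in $B_3$. Since $n_{k+N}-n_k\ge N$, the same two formulas now give
$$Q^+(v_{k+1})\le Q^+(v_k),\qquad Q^+(v_{k+N})\le Q^-(v_k)\le\theta Q^+(v_k).$$
Take $\lambda=\theta^{1/(2N)}$. ∎

An *unstable plaque of radius $t$ at $y$* is a $C^1$ graph $\{b=g(a):|a-y_a|\le t\}$ in $W^u_y$ passing through $y$. By (7), $g$ is $\rho$-Lipschitz. Stable plaques are graphs $a=h(b)$, defined in the same way.

**Lemma 3.** *Let $y\in G\cap B_2$ and $t\le r_0$. Either $y$ has an unstable plaque of radius $t$, or some u-curve from $y$ of length at most $t$ ends on $\bigcup_{m\ge0}F^mS^-$.*

*Proof.* By (7), the projection $(a,b)\mapsto a$ is a local diffeomorphism on $W^u_y\cap\operatorname{int}B_3$ and preserves the lengths of curves there. Lift to $W^u_y$, starting at $y$, the segments of length at most $t$ issuing from $y_a$. If every segment lifts, the endpoints of the lifts depend continuously on the segment and form a plaque.

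Otherwise, a maximal lift is a u-curve $\gamma$ with $|\gamma|\le t$ that has no limit in $W^u_y$. Let $w$ be its end.

Suppose that all backward iterates of $w$ exist. By Lemma 2, we can choose $n$ in (6) so large that $F^{-n}\gamma$ has Riemannian length less than $\eta$. The disc $V$ is open in $W^u_{F^{-n}y}$, and this curve is too short to approach $\overline V\setminus V$. So it stays in $V$ and converges there to $F^{-n}w$. Applying $F^n$, we find that $\gamma$ converges in $W^u_y$, a contradiction.

Thus $w$ has a last backward iterate $F^{-m}w\in\partial M\cup S^-$. Both $U$ and the range of $F^{-1}$ miss $\partial M$, so $F^{-m}w\in S^-$. ∎

A *u-wall* is a compact subset $H\subset B_3$ of an embedded $C^1$ hypersurface, not necessarily connected, whose tangent space at each $q\in H$ is the kernel of a covector $\nu=\nu^q$ with
$$|\nu_b|=1,\qquad|\nu_a|\le\rho.\tag{8}$$
An *s-wall* is defined by exchanging $a$ and $b$.

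**Proposition 4.** *For every $\varepsilon>0$ there is a u-wall $H$ with the following property. For all small $r>0$ there is a measurable set $T\subset B_2$ with $\operatorname{vol}T\le\varepsilon r$ such that every $y\in B_2\setminus T$ lies in $G$ and has an unstable plaque of radius $t$ whenever*
$$t\le r\quad\text{and}\quad B(y,t)\cap H=\emptyset.$$

*Proof.* It suffices to obtain the bound $C\sqrt\varepsilon\,r$.

*The wall.* For each u-essential $s\in S^-_\circ$, take the data $(U_s,n_s,Q_s)$ given by L3 for $\alpha=1/\varepsilon$. Choose a relatively open neighborhood $O_s$ of $s$ in $S^-$ with $\overline{O_s}\subset S^-_\circ\cap U_s$. Countably many of these sets cover almost all of $S^-$. So we can choose finitely many of them, $O_i$, with data $(U_i,n_i,Q_i)$, such that the compact set $S_*=S^-\setminus\bigcup_iO_i$ has area less than $\varepsilon$. Put
$$H=B_3\cap\bigcup_i\ \bigcup_{0\le m\le n_i}F^m\overline{O_i}.$$
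For $m\le n_i$, the map $F^m$ is defined on all of $U_i$. So the part of $H$ with a given $m$ is a compact subset of the embedded hypersurface $F^mS^-_\circ$. These finitely many compact parts are disjoint, as noted in §3. By (4) and (5), $H$ is a u-wall.

*Pulling back a short leaf.* Suppose that $y\in G\cap B_2$ has no unstable plaque of radius $t\le r$, although $B(y,t)$ misses $H$. Lemma 3 gives a u-curve $\gamma$ from $y$ with $|\gamma|\le r$ that ends at a point $F^ms\notin H$, where $s\in S^-$. The curve $\tilde\gamma=F^{-m}\gamma$ runs from $z=F^{-m}y$ to $s$.

Let $j_0<\dots<j_k=m$ be the times $j\in[0,m]$ at which $F^jz\in B_2$. By Lemma 2, $F^{j_0}\tilde\gamma$ is a u-curve of length at most $C\lambda^kr$. If $j_0>0$, then L4 says that $DF^{-j_0}$ stretches its tangent vectors by at most $\beta$ wherever $\tilde\gamma$ is within $\xi$ of $s$. For small $r$, the exit principle gives
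$$\operatorname{dist}(z,s)<C\lambda^kr.\tag{9}$$
If $j_0=0$, then (9) is immediate.

Suppose in addition that $s\notin S_*$. Then $s\in O_i$ for some $i$, and $m>n_i$ because $F^ms\notin H$. Wherever $\tilde\gamma$ lies in $U_i$, its velocity $v$ satisfies $Q_i(v)\ge0$ by Lemma 1. Hence L3 and (F1) give
$$\varepsilon^{-2}\|v\|^2\le Q_i(DF^{n_i}v)\le Q(DF^mv)\le C|\dot\gamma|^2.$$
Each of the finitely many sets $\overline{O_i}$ is at positive distance from $M\setminus U_i$. So for small $r$ the exit principle gives $\operatorname{dist}(z,s)<C\varepsilon r$.

The smallness conditions on $r$ do not depend on $y$, $m$ or $k$. Whether or not $s\in S_*$, we have shown that
$$z\in Z_k:=S^-(C\lambda^kr)\cap\bigl(S_*(Cr)\cup S^-(C\varepsilon r)\bigr).$$
By (1), for all small $r$ and all $k\ge0$,
$$\mu(Z_k)\le Cr\min(\lambda^k,\varepsilon)\le Cr\sqrt\varepsilon\,\lambda^{k/2}.$$

*Summation.* Let $Z_{k,m}$ be the set of points of $Z_k$ whose forward orbit, starting at time $0$, makes its $(k+1)$st visit to $B_2$ at time $m$. For fixed $k$ these sets are disjoint. The point $y$ above lies in $F^mZ_{k,m}$. So we may take
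$$T=(B_2\setminus G)\cup\bigcup_{k,m}F^mZ_{k,m}.$$
Since $\mu$ is invariant,
$$\mu(T)\le\sum_{k,m}\mu(Z_{k,m})\le\sum_k\mu(Z_k)\le C\sqrt\varepsilon\,r.\qquad∎$$

## 5. Invariant functions have zero gradient

Fix $m\ge1$ and a continuous function $\varphi:M\to[0,1]$. Let $f$ be the forward Birkhoff average of $\varphi$ under $F^m$. We will show that $f$ is almost everywhere constant on $B_1$.

**Lemma 5.** *For almost every $y\in\Lambda$, we have $f(z)=f(y)$ for almost every $z\in\Lambda$ such that $W^u_z$ and $W^s_y$ have a transverse intersection.*

*Proof.* Let $\Gamma$ be the full-measure set on which the forward and backward averages of $\varphi$ exist and agree. By (F3a), for almost every $y\in\Gamma\cap\Lambda$ the set $W^s_y\setminus\Gamma$ is null in $W^s_y$. Fix such a $y$. By (F3b), for almost every $z\in\Gamma\cap\Lambda$, every transverse intersection point $w$ of $W^u_z$ and $W^s_y$ lies in $\Gamma$. The points $y,w$ have the same forward average, and $w,z$ have the same backward average. So $f(y)=f(w)=f(z)$. ∎

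Define three constants, depending only on $\rho$:
$$A=\frac4{1-\rho},\qquad L=\frac{2A+8}{1-\rho^2},\qquad K=L+A+3.$$

> **Crossing.** Two $\rho$-Lipschitz graphs $b=g(a)$ and $a=h(b)$ of radius $A\delta$, centered at points at most $4\delta$ apart, intersect.

Indeed, since $\rho A+4=A$, the contraction $(a,b)\mapsto(h(b),g(a))$ maps the product of the two domains into itself. For $C^1$ graphs the intersection is transverse, because $\rho<1$.

Fix $\varepsilon>0$. Let $H^u$ and $H^s$ be the walls given by Proposition 4 and its time reversal. For small $\delta$, put $r=K\delta$, and let $T$ be the union of the two exceptional sets. Then $\operatorname{vol}T\le2K\varepsilon\delta$.

**Lemma 6.** *For all small $\delta$ the following holds. If $p\in B_1$ and $B(p,r)$ misses at least one of the two walls, then*
$$\inf_{c\in\mathbb R}\int_{B(p,\delta)}|f-c|\ \le\ \operatorname{vol}\bigl(T\cap B(p,r)\bigr).$$

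*Proof.* Since $0\le f\le1$, we may assume that the right side is less than $\operatorname{vol}B_\delta$. Then every $\delta$-ball inside $B(p,r)$ has a subset of positive measure outside $T$. It suffices to show that $f$ is almost everywhere constant on $B(p,\delta)\setminus T$.

By symmetry, assume that $B(p,r)$ misses $H^s$. We first show that $f$ is constant off $T$ in a region on one side of $H^u$. We then reach that region along stable plaques.

There is a covector $\nu$ satisfying (8) such that
$$\nu(q'-p)\le\delta\qquad\text{for all }q'\in H^u\cap B(p,r).\tag{10}$$
If the intersection is empty, any $\nu$ satisfying (8) will do. Otherwise pick $q$ in it and take $\nu=\pm\nu^q$, with the sign chosen so that $\nu(q-p)\le0$. Since $H^u$ is a compact subset of an embedded $C^1$ hypersurface, $\nu^q(q'-q)=o(|q'-q|)$ uniformly for $q,q'\in H^u$. This gives (10) for small $\delta$, uniformly in $p$.

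Note that $|\nu(v)|\le2|v|$ for all $v$. Consider the convex set
$$P=\{w\in B(p,(L+1)\delta):\ \nu(w-p)\ge(2A+6)\delta\}.$$

*Step 1: $f$ is constant near $P$, off $T$.* Let $w\in P$ and $z\in B(w,2\delta)\setminus T$. The ball $B(z,A\delta)$ lies in $B(p,r)$, and $\nu(\,\cdot-p)\ge2\delta$ on it. So it misses both walls, and $z$ has both plaques of radius $A\delta$. By crossing and Lemma 5, $f$ equals a constant $c(w)$ almost everywhere on $B(w,2\delta)\setminus T$.

If $w,w'\in P$ and $|w-w'|\le\delta$, the two corresponding sets both contain $B(w,\delta)\setminus T$, which has positive measure. So $c(w)=c(w')$. As $P$ is convex, $c(w)$ has a single value $c$.

*Step 2: stable plaques reach $P$.* Let $y\in B(p,\delta)\setminus T$. The ball $B(y,(L+A)\delta)$ lies in $B(p,r)$ and so misses $H^s$. Hence $y$ has a stable plaque of radius $(L+A)\delta$. Let $w$ be the point of this plaque with $w_b=y_b+L\delta\,\nu_b$. Then $|w_a-y_a|\le\rho L\delta$, so $|w-p|\le(L+1)\delta$ and
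$$\nu(w-p)\ge L\delta-\rho^2L\delta-2\delta=(2A+6)\delta.$$
Thus $w\in P$.

The plaque contains a graph of radius $A\delta$ centered at $w$. It therefore crosses the unstable plaque of every $z\in B(w,2\delta)\setminus T$. These points $z$ form a set of positive measure on which $f=c$ almost everywhere. By Lemma 5, $f(y)=c$ for almost every $y\in B(p,\delta)\setminus T$. ∎

**Proof of the theorem.** Let $J_\delta$ be the set of $p\in B_1$ for which $B(p,r)$ meets both walls. By (8) and its time reversal, the two hypersurfaces are transverse at every point of $H^u\cap H^s$. Near such a point, their defining functions form part of a coordinate system, and both are $O(\delta)$ on $J_\delta$. By compactness, finitely many such charts cover $J_\delta$ for all small $\delta$. Hence
$$\operatorname{vol}J_\delta\le C_\varepsilon\delta^2,$$
where $C_\varepsilon$ may depend on the walls.

Let $\chi$ be a smooth function of integral one supported in $B_1$. Put $\chi_\delta=\delta^{-2d}\chi(\cdot/\delta)$ and $f_\delta=f*\chi_\delta$. Since $\nabla\chi_\delta$ has integral zero,
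$$|\nabla f_\delta(p)|\le C\delta^{-2d-1}\inf_c\int_{B(p,\delta)}|f-c|.$$
On $J_\delta$, the right side is at most $C/\delta$. Off $J_\delta$, we apply Lemma 6. Fubini's theorem gives
$$\int_{B_1}|\nabla f_\delta|\ \le\ \frac C\delta\bigl(K^{2d}\operatorname{vol}T+\operatorname{vol}J_\delta\bigr)\ \le\ C\varepsilon+CC_\varepsilon\delta.$$
Letting $\delta\to0$ and then $\varepsilon\to0$, we see that $\nabla f_\delta\to0$ in $L^1(B_1)$. Also $f_\delta\to f$ in $L^1(B_1)$. So the distributional gradient of $f$ vanishes in the interior of $B_1$, and $f$ is almost everywhere constant there.

The ball $B_1$ does not depend on $m$ or $\varphi$. By the mean ergodic theorem, the averages $f$ span a dense subspace of the $F^m$-invariant functions in $L^2(\mu)$. Therefore, *for every $m\ge1$, every $F^m$-invariant set has zero or full measure in $B_1$.*

Taking $m=1$ shows that $\bigcup_{n\in\mathbb Z}F^nB_1$ is an ergodic component. It has positive measure and nonzero exponents. Its Bernoulli components, given by (F4), are invariant under a power of $F$, so one of them contains $B_1$ mod 0. Finally, $F^l$ maps a neighborhood of $x$ into $B_1$, and $F$ permutes the Bernoulli components. That neighborhood is therefore contained, mod 0, in one Bernoulli component. ∎

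## References

[Ba] P. Batchourine, *On the structure of the singularity manifolds of dispersing billiards*, preprint, arXiv:math/0505620.

[BCST] P. Bálint, N. Chernov, D. Szász, I. P. Tóth, *Multi-dimensional semi-dispersing billiards: singularities and the fundamental theorem*, Ann. Henri Poincaré 3 (2002), 451–482.

[Br] H. Brezis, *How to recognize constant functions. Connections with Sobolev spaces*, Russian Math. Surveys 57 (2002), 693–708.

[C] N. Chernov, *On local ergodicity in hyperbolic systems with singularities*, Funct. Anal. Appl. 27 (1993), 51–54.

[CH] N. Chernov, C. Haskell, *Nonuniformly hyperbolic K-systems are Bernoulli*, Ergodic Theory Dynam. Systems 16 (1996), 19–44.

[DM] G. Del Magno, R. Markarian, *A local ergodic theorem for non-uniformly hyperbolic symplectic maps with singularities*, Ergodic Theory Dynam. Systems 33 (2013), 983–1007; arXiv:1010.1229.

[FH] W. Fan, B. Hasselblatt, *Strictly convex ergodic billiards*, preprint, arXiv:2610.28247.

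[KS] A. Katok, J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. 1222, Springer, 1986.

[KSS] A. Krámli, N. Simányi, D. Szász, *A "transversal" fundamental theorem for semi-dispersing billiards*, Comm. Math. Phys. 129 (1990), 535–560.

[LW] C. Liverani, M. Wojtkowski, *Ergodicity in Hamiltonian systems*, Dynamics Reported (N.S.) 4 (1995), 130–202; arXiv:math/9210229.

[OW] D. Ornstein, B. Weiss, *On the Bernoulli nature of systems with some hyperbolic structure*, Ergodic Theory Dynam. Systems 18 (1998), 441–456.

[S] Ya. G. Sinai, *Dynamical systems with elastic reflections*, Russian Math. Surveys 25:2 (1970), 137–189.

[SC] Ya. G. Sinai, N. Chernov, *Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls*, Russian Math. Surveys 42:3 (1987), 181–207.

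[Si] N. Simányi, *Improvement of the theorem on local ergodicity*, preprint, arXiv:math/0303018.

[W] M. Wojtkowski, *Invariant families of cones and Lyapunov exponents*, Ergodic Theory Dynam. Systems 5 (1985), 145–161.
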